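\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{ques}[theorem]{Question}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dB}{\delta_{\mathrm B}}

\title{Short proofs of three theorems on blowup thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The blowup threshold $\dB(H)$ is the minimum-degree density above which maximal $H$-free graphs are blowups of a bounded graph. We give short proofs of the three main theorems of Huang, Liu and Rong on this parameter.

First, $\dB(H)>0$ for every non-bipartite $H$. Our proof uses one explicit construction and the pigeonhole principle. It has no case distinction and quotes no earlier theorem.

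Second, $\dB$ is not monotone under taking induced subgraphs. We replace the structural case analysis of the original proof by a degree count and an exchange of triangles.

Third, $\dB$ takes the value $\frac14$. We obtain the upper bound from a shortest odd cycle, without a stability theorem.
\end{abstract}

\section{Introduction}
\subsection{Background and related work}

A large minimum degree can force an $H$-free graph to have a description of bounded size. For the \emph{chromatic threshold} $\delta_\chi(H)$ of Erd\H{o}s and Simonovits~\cite{ES}, the description sought is a colouring with boundedly many colours. Allen, B\"ottcher, Griffiths, Kohayakawa and Morris~\cite{ABGKM} determined this threshold for all graphs. When $\chi(H)=3$ it equals $0$, $\frac13$ or $\frac12$, and the value $0$ is taken by all odd cycles of length at least five~\cite{Th07}. The \emph{homomorphism threshold}~\cite{Th02} asks for a bounded $H$-free homomorphic image, and it is positive for odd cycles~\cite{Sankar,WWX}. These and related parameters are surveyed in~\cite{HL}.

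Huang, Liu, Rong and Xu~\cite{HLRX} asked for an exact description. A graph is a \emph{blowup} of $F$ if its vertices can be split into independent sets indexed by $V(F)$, possibly empty, so that two sets are completely joined when their indices are adjacent and have no edges between them otherwise. The \emph{blowup threshold} $\dB(H)$ is the infimum of all $\alpha\ge0$ for which there is a graph $F$ such that
\[
G\text{ is maximal $H$-free and }\delta(G)\ge\alpha|V(G)|
\quad\Longrightarrow\quad G\text{ is a blowup of }F.
\]
They proved that $\dB(C_{2k-1})=\frac1{2k-1}$. Huang, Liu and Rong~\cite{HLR} then showed that $\dB$ is positive for all non-bipartite graphs, is not monotone, and takes the value $\frac14$.

We know of two earlier proofs of positivity. The proof in~\cite{HLR} quotes $\delta_\chi(H)>0$ when $\chi(H)\ge4$. When $\chi(H)=3$ it takes the longest odd cycle to which $H$ has a homomorphism, and uses one of two constructions according to whether $H$ contains that cycle. One of the two is analysed by repeatedly modifying an extremal embedding of $H$. Gishboliner, Huang and Liu~\cite{GHL} later proved the stronger statement that the VC-dimension threshold is positive. Their argument combines a minimal homomorphic core, a pair of complementary bipartite graphs, the K\H{o}v\'ari--S\'os--Tur\'an theorem and an orientation of a subgraph of the core.

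\subsection{Our contributions}

Apart from the constants in the first two statements, the theorems below are those of~\cite{HLR}. Our contribution is their proofs. The only result we use without proof is the triangle case of the Andr\'asfai--Erd\H{o}s--S\'os theorem, which is needed once, for Theorem~\ref{thm:mono}.

\paragraph{Positivity.} Our main purpose is a direct proof of the following.

\begin{theorem}\label{thm:pos}
Every non-bipartite graph $H$ satisfies $\dB(H)\ge\frac1{2|V(H)|}>0$.
\end{theorem}

The proofs in~\cite{HLR,GHL} give larger constants. For completeness, Proposition~\ref{prop:const} recovers the constant found in~\cite{HLR} for $3$-chromatic graphs.

\paragraph{Non-monotonicity.} Let $J$ be the six-vertex graph formed by two disjoint \emph{rim edges} and two non-adjacent \emph{hubs}, each hub being joined to all four ends of the rim edges. This is the example of~\cite{HLR}.

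\begin{theorem}\label{thm:mono}
We have $\dB(J\sqcup K_3)\le\frac49<\frac12\le\dB(J)$. In particular, passing to an induced subgraph can increase $\dB$.
\end{theorem}

\paragraph{An exact value.} Let $\mathfrak C_r^{\ge\ell}$ be the family of blowups of $C_r$ in which all parts are non-empty and some $\ell$ consecutive parts are singletons. Let $\mathfrak C_r^{\ell}$ consist of those in which, in addition, every other part has at least two vertices.

\begin{theorem}\label{thm:quarter}
If $s\ge4$ and $H\in\mathfrak C_{2s-1}^{4}$, then $\dB(H)=\frac14$.
\end{theorem}

This follows from the next two bounds, the second with $k=2$.

\begin{theorem}\label{thm:upper}
If $s\ge4$ and $H\in\mathfrak C_{2s-1}^{\ge4}$, then $\dB(H)\le\frac14$.
\end{theorem}

\begin{theorem}\label{thm:lower}
If $s\ge2k\ge4$ and $H\in\mathfrak C_{2s-1}^{4k-4}$, then $\dB(H)\ge\frac1{2k}$.
\end{theorem}

\subsection{Overview of the proofs}

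\noindent\textbf{Positivity.}
We use $H$ itself as the model for the construction. Each vertex of $H$ is replaced by a grid with one coordinate for every edge of $H$, and crossing an edge changes exactly that coordinate. Cycles of $H$ then fail to close up. In an $H$-free supergraph, on the other hand, some edge of $H$ must be missing above each grid point, and the missing edges distinguish many vertices from one another.

The grid is an explicit substitute for the sparse graphs of Ne\v{s}et\v{r}il and Zhu~\cite{NZ}, which Wang, Wang and Xu~\cite{WWX} used to bound the homomorphism thresholds of odd cycles from below. For side length two it gives the familiar mod-$2$ homology cover of a graph, up to taking disjoint copies. A related product construction, with a different adjacency rule, is the partial binary blow-up of Fox and Zhao~\cite{FZ}; see also~\cite{GHW}. Raising the minimum degree by attaching complete bipartite graphs is a standard device.

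\medskip
\noindent\textbf{Non-monotonicity.}
The long part of the proof in~\cite{HLR} is the upper bound. As there, we delete a bounded set to make the graph bipartite and use maximality to complete the bipartite graph. The new step is to show first that a dense $(J\sqcup K_3)$-free graph has no three disjoint triangles. After that, the deleted set needs no analysis.

\medskip
\noindent\textbf{The value $\frac14$.}
The upper bound in~\cite{HLR} starts from a stability theorem of \L uczak and Simonovits~\cite{LS} and then cleans up an almost bipartite graph. We instead look at four vertices on or next to a shortest odd cycle, in the manner of Andr\'asfai, Erd\H{o}s and S\'os~\cite{AES}. Two of the four have many common neighbours, and this leads directly to a copy of $H$.

The constructions for Theorem~\ref{thm:lower} and for the lower bound in Theorem~\ref{thm:mono} are taken from~\cite{HLR}. We include shortened verifications so that the paper is self-contained.

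\subsection{Organization of the paper}

Section~\ref{sec:lower} proves Theorems~\ref{thm:pos} and~\ref{thm:lower}. Section~\ref{sec:mono} proves Theorem~\ref{thm:mono}, and Section~\ref{sec:quarter} proves Theorem~\ref{thm:upper}. Section~\ref{sec:end} discusses the constants.

\section{Lower bound constructions}\label{sec:lower}

Write $\tau(G)$ for the number of distinct neighbourhoods of vertices of $G$, and $F[t]$ for the blowup of $F$ with all parts of size $t$. An $h$-vertex graph with a homomorphism to $F$ is a subgraph of $F[h]$. We also use that \emph{a shortest odd closed walk in a graph is a cycle}: a repeated vertex would split it into two shorter closed walks, one of them odd.

The definition of $\dB$ can be restated as follows.

\begin{fact}\label{fact:tau}
Let $H$ be a graph and $\alpha>0$.
\begin{enumerate}
\item[\textup{(1)}] Suppose that for all $\beta<\alpha$ and all positive integers $C$ there is an $H$-free graph $G_0$ with $\delta(G_0)\ge\beta|V(G_0)|$, such that every $H$-free graph $G\supseteq G_0$ on the same vertex set has $\tau(G)>C$. Then $\dB(H)\ge\alpha$.
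\item[\textup{(2)}] If $\tau(G)$ is bounded over all sufficiently large maximal $H$-free graphs $G$ with $\delta(G)\ge\alpha|V(G)|$, then $\dB(H)\le\alpha$.
\end{enumerate}
\end{fact}

\begin{proof}
A blowup of $F$ has at most $|V(F)|$ neighbourhoods. So (1) follows by extending $G_0$ to a maximal $H$-free graph. Conversely, grouping vertices by their neighbourhoods shows that $G$ is a blowup of a graph on $\tau(G)$ vertices. In (2), one bound $C$ on $\tau(G)$ serves for small $G$ as well, and we take $F$ to be the disjoint union of all graphs on at most $C$ vertices.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:pos}}

Let $H=(V,E)$, let $m$ be a positive integer, and put $\Omega=[m]^E$. For $e\in E$, an \emph{$e$-line} is a set of $m$ points of $\Omega$ that agree outside coordinate $e$.

Start with the vertex set $V\times\Omega$. For each edge $e=uv$ of $H$, join
\[
(u,x)\text{ to }(v,y)\quad\text{whenever $x$ and $y$ differ in coordinate $e$ and in no other.}
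\]
Then, for each $v\in V$, add a set $B_v$ of $|\Omega|$ new vertices and join it completely to $\{v\}\times\Omega$. The resulting graph $G_0$ has $2|V||\Omega|$ vertices and minimum degree at least $|\Omega|$. As $m$ is arbitrary, the theorem follows from Fact~\ref{fact:tau}(1) and the next two claims.

\begin{claim}
$G_0$ is $H$-free.
\end{claim}

\begin{poc}
Let $g$ be the length of a shortest odd cycle in $H$. It is enough to show that $G_0$ has no $g$-cycle. Collapsing each set $\{v\}\times\Omega$ and each set $B_v$ to a point maps $G_0$ homomorphically to $H$ with a leaf attached at every vertex. A $g$-cycle of $G_0$ maps to a shortest odd closed walk of that graph, and hence to a cycle of $H$. Let $e$ be an edge of this cycle. As we go once around the $g$-cycle in $G_0$, coordinate $e$ changes exactly once, which is impossible.
\end{poc}

\begin{claim}
Every $H$-free graph $G\supseteq G_0$ has $\tau(G)\ge m/|E|$.
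\end{claim}

\begin{poc}
Say that an edge $uv\in E$ is \emph{missing at} $x\in\Omega$ if $(u,x)$ and $(v,x)$ are non-adjacent in $G$. Some edge is missing at every $x$, since otherwise $V\times\{x\}$ spans a copy of $H$. So one edge $e=uv$ is missing at no fewer than $|\Omega|/|E|$ points. The $e$-lines partition $\Omega$, so one of them contains at least $m/|E|$ of these points. If $x\ne y$ are two such points on this line, then $(u,x)$ is adjacent to $(v,y)$ but not to $(v,x)$. Thus the corresponding vertices $(v,x)$ have pairwise distinct neighbourhoods.
\end{poc}

This proves Theorem~\ref{thm:pos}.

\subsection{Proof of Theorem~\ref{thm:lower}}

Put $h=|V(H)|$. Given $C$, let $m=Ch$ and let $t\ge h$ be large. Take $k$ disjoint copies of $K_{t,t}$, with sides $X_i,Y_i$ for $i\in[k]$, and write $X_{k+1}:=Y_1$. For each $i\in[k]$, add a matching $M_i$ of $m$ edges on new vertices. Join one end of each edge of $M_i$ to all of $Y_i$, and the other end to all of $X_{i+1}$.

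This graph $G_0$ has $2k(t+m)$ vertices and minimum degree at least $t$, so its degree ratio approaches $\frac1{2k}$ from below or exceeds it as $t$ grows. Collapsing each $X_i$, each $Y_i$ and each side of each $M_i$ gives a $(4k-1)$-cycle with one pendant vertex $X_1$. In particular, every odd cycle of $G_0$ uses an edge of every $M_i$.

\begin{claim}
$G_0$ is $H$-free.
\end{claim}

\begin{poc}
No edge of $M_i$ lies in a $4$-cycle, because there are no edges between $Y_i$ and $X_{i+1}$. In $H$, every edge with an end in a non-singleton part lies in a $4$-cycle. Hence, in any copy of $H$, the path on the $4k-4$ singletons contains an edge of every $M_i$. Choose one such edge for each $i$.

For $i\ne j$, the sets $V(M_i)$ and $V(M_j)$ are disjoint and have no edges between them. No vertex has neighbours in both unless $\{i,j\}=\{1,k\}$. So each of the $k-1$ gaps between consecutive chosen edges contains at least two vertices, except that one gap may contain only one. The path therefore has at least $2k+2(k-1)-1=4k-3$ vertices, a contradiction.
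\end{poc}

Now let $G\supseteq G_0$ have $\tau(G)\le C$. On one side of each $M_i$ there are $h$ vertices with the same neighbourhood in $G$. Together with their partners they span a $K_{h,h}$, so $G$ contains $C_{4k-1}[h]$. Since $2s-1\ge4k-1$, there are homomorphisms $H\to C_{2s-1}\to C_{4k-1}$, and so $G$ contains $H$. Fact~\ref{fact:tau}(1) completes the proof.\qed

\section{Proof of non-monotonicity}\label{sec:mono}

\subsection{Proof of $\dB(J)\ge\frac12$}

Fix $m$, let $t$ be much larger, and take $K_{t,t}$ with sides $X,Y$. Choose subsets $X_0=\{x_1,\dots,x_m\}\subset X$ and $Y_0=\{y_1,\dots,y_m\}\subset Y$, and delete the edges $x_jy_i$ with $i\ne j$. Add two vertices $b,b'$ with
\[
N(b)=X\cup Y_0,\qquad N(b')=X_0\cup(Y\setminus Y_0).
\]
The resulting graph $G_0$ has $2t+2$ vertices and minimum degree at least $t-m$.

Suppose that $G_0$ contains a copy of $J$. Every triangle of $G_0$ meets $\{b,b'\}$. If a rim edge avoids $\{b,b'\}$, then the hubs are $b$ and $b'$, and the rim edge lies in the independent set $N(b)\cap N(b')=X_0$. So one rim edge is of the form $bw$ and the other contains $b'$. Both hubs then lie in $X_0$ and are adjacent to $w$. But each neighbour of $b$ has at most one neighbour in $X_0$. Thus $G_0$ is $J$-free.

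Adding an edge $x_jy_i$ with $i\ne j$ creates a copy of $J$, with hubs $x_i,x_j$ and rim edges $by_i$ and $b'y$ for any $y\in Y\setminus Y_0$. In a $J$-free supergraph, $y_i$ is therefore adjacent to $x_i$ and not to $x_j$. So $x_1,\dots,x_m$ have distinct neighbourhoods, and Fact~\ref{fact:tau}(1) applies.\qed

\subsection{Proof of $\dB(J\sqcup K_3)\le\frac49$}

\begin{theorem}[Andr\'asfai--Erd\H{o}s--S\'os~\cite{AES}]\label{thm:AES}
A triangle-free graph on $n$ vertices with minimum degree greater than $2n/5$ is bipartite.
\end{theorem}

Fix $0<\eps<\frac1{18}$ and put $\alpha=\frac49+\eps$, so that $\alpha<\frac12$. Let $G$ be a maximal $(J\sqcup K_3)$-free graph on $n$ vertices, where $n$ is large and $\delta(G)\ge(\alpha+\eps)n$.

\begin{claim}\label{claim:three}
$G$ has no three vertex-disjoint triangles.
\end{claim}

\begin{poc}
Otherwise, choose disjoint cliques $Q_1,Q_2,Q_3$, each with at least three vertices, whose union $Q$ is as large as possible. Each has at most eight vertices, since $K_9\supseteq J\sqcup K_3$. So every vertex has at least $\alpha n$ neighbours outside $Q$.

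Let $U_i$ be the set of vertices outside $Q$ with at least two neighbours in $Q_i$, and put $k=|Q_i|$. By the choice of $Q$, no vertex outside $Q$ is adjacent to all of $Q_i$. Counting the edges from $Q_i$ to $V(G)\setminus Q$ gives $k\alpha n\le(k-1)|U_i|+(n-|U_i|)$. Hence
\[
|U_i|\ge\Bigl(\alpha-\frac{1-2\alpha}{k-2}\Bigr)n\ge(3\alpha-1)n=\Bigl(\frac13+3\eps\Bigr)n.
\]
So two of these sets, say $U_1$ and $U_2$, share at least $3\eps n$ vertices. Each shared vertex is joined to both ends of an edge in $Q_1$ and to both ends of an edge in $Q_2$. There are at most $\binom82^2$ such pairs of edges, so two shared vertices use the same pair. They are the hubs of a copy of $J$ disjoint from $Q_3$, a contradiction.
\end{poc}

Let $S$ be the vertex set of a maximal family of disjoint triangles, so $|S|\le6$. Then $G-S$ is triangle-free, and by Theorem~\ref{thm:AES} it is bipartite, with sides $A$ and $B$ say.

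Suppose that $a\in A$ and $b\in B$ are non-adjacent. By maximality, $G+ab$ contains $J\sqcup K_3$, and hence three disjoint triangles. By Claim~\ref{claim:three}, one of them has the form $abz$. In $G$, inclusion--exclusion gives
\[
|N(z)\cap N(a)|+|N(z)\cap N(b)|+|N(a)\cap N(b)|\ge3\delta(G)-n\ge n/3.
\]
The last term on the left is at most $6$, because $N(a)\cap N(b)\subseteq S$. So one of the edges $za,zb$ lies in at least $n/6-3$ triangles of $G$. One of these avoids the other two triangles, contrary to Claim~\ref{claim:three}.

Thus $A$ is complete to $B$. The neighbourhood of a vertex outside $S$ is determined by its side and its neighbours in $S$, so $\tau(G)\le6+2\cdot2^6$. Applying Fact~\ref{fact:tau}(2) and letting $\eps\to0$ completes the proof of Theorem~\ref{thm:mono}.\qed

\section{Proof of the exact value $\frac14$}\label{sec:quarter}

It remains to prove Theorem~\ref{thm:upper}. Fix $s\ge4$ and $H\in\mathfrak C_{2s-1}^{\ge4}$, and put $h=|V(H)|$.

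\subsection{An embedding lemma}

The following lemma is an application of the double counting of K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST}.

\begin{lemma}\label{lem:embed}
Let $c>0$, and let $G$ be a graph on $n$ vertices, where $n$ is large in terms of $c$ and $h$. Let $a,d$ be the ends of a path of length $1$ or $3$ in $G$. Suppose that at least $cn$ vertices $q$ satisfy
\[
|N(q)\cap N(a)|\ge cn\quad\text{and}\quad|N(q)\cap N(d)|\ge cn.
\]
Then $G$ contains $H$.
\end{lemma}

\begin{proof}
Choose $h$-subsets $P,R$ of $V(G)$ independently and uniformly at random. For each such $q$, the probability that $P\subseteq N(q)\cap N(a)$ and $R\subseteq N(q)\cap N(d)$ is at least $(c/2)^{2h}$. Since $cn(c/2)^{2h}\ge h$, there are $h$-sets $P\subseteq N(a)$, $R\subseteq N(d)$ and $Q$ such that every vertex of $Q$ is adjacent to all of $P\cup R$.

Map two or four consecutive singletons of $H$ onto the given path. The other parts of $H$ form a blowup of a path with $2s-3$ or $2s-5$ parts, an odd number that is at least three. Starting with the part next to $a$, send these parts into $P,Q,P,Q,\dots,Q,R$. All edges are preserved. Each of $P,Q,R$ has $h$ vertices, so the images can be chosen greedily to be distinct.
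\end{proof}

\subsection{Proof of the upper bound}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Fix $0<\eps<\frac14$. Let $G$ be a maximal $H$-free graph on $n$ vertices, where $n$ is large and $\delta(G)\ge(\frac14+\eps)n$. We show that $G$ is bipartite. By maximality it is then complete bipartite, and Fact~\ref{fact:tau}(2) finishes the proof.

The degrees of any four vertices sum to at least $n+4\eps n$. By inclusion--exclusion,
\begin{equation}\label{eq:four}
\text{among any four vertices, some two have at least $\eps n/2$ common neighbours.}
\end{equation}
Suppose that $G$ is not bipartite, and let $v_0v_1\cdots v_{\ell-1}$ be a shortest odd cycle.

\medskip
\noindent\textbf{Case 1: $\ell\le5$.}
There are four vertices any two of which are joined by a path of length $1$ or $3$. If $\ell=5$, take any four on the cycle. If $\ell=3$, take the triangle and one further neighbour of $v_0$. By~\eqref{eq:four}, two of them, $a$ and $d$, have a common neighbourhood $W$ with $|W|\ge\eps n/2$. Since $\sum_q|N(q)\cap W|\ge|W|n/4$, at least $n/8$ vertices $q$ have at least $|W|/8$ neighbours in $W$. Lemma~\ref{lem:embed} with $c=\eps/16$ gives a copy of $H$, a contradiction.

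\medskip
\noindent\textbf{Case 2: $\ell\ge7$.}
If two vertices of the cycle have a common neighbour, they are at distance two along the cycle. Otherwise that neighbour and the odd arc between them would form an odd closed walk shorter than $\ell$. Apply~\eqref{eq:four} to $v_0,v_1,v_4,v_5$. Their indices differ by $1$, $3$, $4$ or $5$, so we must have $\ell=7$ and $|N(v_5)\cap N(v_0)|\ge\eps n/2$. The shortest odd cycle and its labelling were arbitrary, so
\begin{equation}\label{eq:seven}
\text{vertices at distance two on any $7$-cycle have at least $\eps n/2$ common neighbours.}
\end{equation}
In particular, there are at least $\eps n/2$ vertices $q\in N(v_1)\cap N(v_3)$. For each of them, $v_0v_1qv_3v_4v_5v_6v_0$ is a shortest odd closed walk, and hence a $7$-cycle. By~\eqref{eq:seven}, $q$ has at least $\eps n/2$ common neighbours with each of $v_0$ and $v_4$. Lemma~\ref{lem:embed}, applied to the path $v_4v_5v_6v_0$ with $c=\eps/2$, again gives a copy of $H$.
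\end{proof}

\section{Concluding remarks}\label{sec:end}

For $3$-chromatic $H$, the proof in~\cite{HLR} gives the following better constant in Theorem~\ref{thm:pos}. It is not needed above, but it too has a short proof. We use their construction with a small change in the second case, and replace their re-embedding argument by an explicit homomorphism.

\begin{prop}[\cite{HLR}]\label{prop:const}
Let $\ell\ge3$ be odd. If $H$ has a homomorphism to $C_\ell$ but none to $C_{\ell+2}$, then $\dB(H)\ge1/\ell$.
\end{prop}

\begin{proof}
Put $h=|V(H)|$. Given $C$, let $m=hC^\ell$ and let $t$ be large. Take disjoint $t$-sets $U_1,\dots,U_\ell$, with $U_i$ complete to $U_{i+1}$ for $i<\ell$. Add disjoint paths $v_{1,j}\cdots v_{\ell,j}$ for $j\in[m]$, and join $v_{i,j}$ to all of $U_i$. We finish the construction of an $H$-free graph $G_0$ in one of two ways.

If $C_\ell\not\subseteq H$, add the edges $v_{\ell,j}v_{1,j}$. For each $j$, a copy of $H$ would omit an edge $v_{r,j}v_{r+1,j}$ of the $j$-th cycle, where $r=r(j)\in[\ell]$ and $v_{\ell+1,j}=v_{1,j}$. Send $U_i$ to $i$, and send $v_{i,j}$ to $i-1$ if $i\le r(j)$ and to $i+1$ otherwise. Modulo $\ell+2$, this is a homomorphism from the copy to $C_{\ell+2}$, a contradiction.

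If $C_\ell\subseteq H$, add instead all edges $v_{\ell,j}v_{1,j'}$ with $j\ne j'$. An $\ell$-cycle would use an even number of edges between the paths and the sets $U_i$. Its other edges would project, by the index $i$, to an odd closed walk in $C_\ell$. So there must be $\ell$ of them, going once around $C_\ell$. The cycle then lies among the vertices $v_{i,j}$, and the index $j$ changes exactly once along it, which is impossible.

In both cases $G_0$ has $\ell(t+m)$ vertices and minimum degree at least $t$. If $G\supseteq G_0$ has $\tau(G)\le C$, then $h$ indices $j$ give the same sequence $(N_G(v_{i,j}))_{i\in[\ell]}$. The corresponding vertices span a copy of $C_\ell[h]$, which contains $H$. Now apply Fact~\ref{fact:tau}(1).
\end{proof}

We have not tried to optimize the constant in Theorem~\ref{thm:mono}. Since $\dB(J\sqcup K_3)\ge\delta_\chi(K_3)=\frac13$, the true value lies between $\frac13$ and $\frac49$.

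\begin{ques}
What is $\dB(J\sqcup K_3)$?
\end{ques}

\end{document}
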